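# Solitons and Late-Time Limits for the Integrable Yang-Mills-Higgs Equations in 3-Dimensional De Sitter Space-Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable Yang-Mills-Higgs system on (2+1)-dimensional de Sitter space-time is shown to have smooth global solutions consisting of localized solitons on prescribed timelike geodesics. The late-time behaviour of an arbitrary smooth U($n$) solution is also determined. As seen by any freely-falling observer, it converges exponentially, off the observer's world-line, to a rational static solution. The static solutions are classified. For generic initial data, all the limits are vacua.

## 1. Introduction.

Can a soliton keep its shape in an expanding universe, and what does a general solution of a soliton equation turn into there? We consider these questions for the Bogomolny equations in 2+1 dimensions. In flat space-time these equations have localized solitons$^{1-3}$ and an inverse scattering theory$^4$, and there are solitons in anti-de Sitter space-time as well$^{5-7}$. The de Sitter system was introduced by Kotecha and Ward$^8$, who found abelian, homogeneous and axially-symmetric solutions. They left open whether it has localized solitons travelling along timelike geodesics.

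The closest later work is that of Mason$^9$, who classified the smooth self-dual Yang-Mills fields on $S^2\times S^2$ in split signature. The circle-invariant ones give de Sitter solutions. But smoothness on the compactification forces the de Sitter field strength to decay uniformly, so these solutions contain no solitons. Nakata$^{10}$ solved the abelian equations by integral transforms, under a tameness condition at infinity.

Here we impose no condition at infinity, and no symmetry or smallness. The results are as follows.

- Every smooth solution has a limit under time translation along any timelike geodesic, away from that geodesic. The limit is static and rational, and the rate of convergence is exponential and explicit (section 5).
- The static solutions are classified by a holonomy and a lattice. A non-vacuum limit requires the holonomy around the observer's horizon to have a repeated eigenvalue, which does not happen for generic data (section 6).
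- Given $N$ timelike geodesics with distinct end-points, there is a smooth global SU(2) solution with one soliton on each. There are also global solutions in which a lump collapses in infinite time (section 7).

Several of the tools are borrowed. The use of holomorphic discs with a hermitian metric on the boundary is due to Mason$^9$; see ref 11 for the de Sitter geometry. The bundle that we attach to Cauchy data is akin to those of Bohr and Paternain$^{12}$. The relation between lattices and polynomial loops is standard$^{13}$. Describing a scaling limit by a graded object on a blow-up is in the spirit of Chen and Sun's work$^{14}$ on tangent cones.

## 2. The Equations and the Horizon Holonomy.

De Sitter space-time $M$ is ${\bf R}\times S^2$ with metric $\cosh^2T\,d\sigma^2-dT^2$, where $d\sigma^2$ is the unit round metric. The equations, for a $u(n)$-valued gauge potential $A$ and Higgs field $\Phi$, are
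$$D\Phi=*F.\tag{1}$$
Reversing the orientation amounts to $\Phi\mapsto-\Phi$. Any compact gauge group may be embedded in some U($n$).

Future infinity is a Riemann sphere, with coordinate $\omega$. A point of $M$ is labelled by the round disc which its future occupies on this sphere. The discs $|\omega-z|\le t$ make up a chart $\Omega=\{(z,t)\in{\bf C}\times(0,\infty)\}$, in which
$$ds^2=t^{-2}(dz\,d\bar z-dt^2).\tag{2}$$
Given a timelike geodesic $\gamma$, we may choose $\omega$ so that $\gamma$ is the line $z=0$. Its proper time is $\tau=-\log t$, and its event horizon is the cone $|z|=t$.

The isometries $\delta_\lambda(z,t)=(\lambda z,\lambda t)$ are the time translations along $\gamma$, and $\lambda\to0$ is the late-time limit. A solution is *static* if they preserve it up to gauge. It is a *vacuum* if $F=0=D\Phi$.

Put $\phi={\rm i}\Phi$, which is hermitian. Then (1) reads
$$D_t\phi=2tF_{z\bar z},\qquad D_z\phi=-tF_{tz},\qquad D_{\bar z}\phi=tF_{t\bar z}.\tag{3}$$
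Introduce a spectral parameter $\zeta$ and the operators
$$L_1=D_t-2\zeta D_z+t^{-1}(\zeta\partial_\zeta+\phi),\qquad L_2=D_t-2\zeta^{-1}D_{\bar z}-t^{-1}(\zeta\partial_\zeta+\phi).\tag{4}$$
Comparing powers of $\zeta$ shows that (3) is equivalent to
$$[L_1,L_2]=t^{-1}(L_1-L_2).\tag{5}$$
We write $\ell_1,\ell_2$ for the vector fields obtained from (4) by putting $A=\phi=0$.

On the circle $\zeta={\rm e}^{{\rm i}\theta}$, read $\zeta\partial_\zeta$ as $-{\rm i}\partial_\theta$, and use coordinates $(\omega,t,\theta)$ with $z=\omega-t{\rm e}^{{\rm i}\theta}$. Then
$$\tfrac12(L_1+L_2)=\partial_t+A(\partial_t),\qquad \tfrac12t(L_1-L_2)=-{\rm i}\big(\partial_\theta+A(\partial_\theta)-\Phi\big),$$
and (5) says that these two operators commute. So $A-\Phi\,d\theta$ is a flat connection on each null cone $|z-\omega|=t$, with $d\theta$ being arc length.

The holonomy $h$ of this connection around the cone $\omega=0$ will be called the *horizon holonomy* of $\gamma$. We write
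$$h={\rm e}^{-2\pi{\rm i}\alpha},$$
where $\alpha$ is hermitian with eigenvalues $0\le\alpha_1\le\dots\le\alpha_n<1$.

## 3. Twistor Discs.

The twistor space is $Q={\bf CP}^1\times{\bf CP}^1$, with coordinates $(\omega,\eta)$ and real slice $\Delta=\{\eta=\bar\omega\}$. The point $x=(z,t)$ corresponds to the holomorphic disc $D_x$ given by
$$\omega=z+t\zeta,\qquad \eta=\bar z+t/\zeta,\qquad|\zeta|\le1.\tag{6}$$
Its boundary lies on $\Delta$, and $\ell_1,\ell_2$ annihilate $\omega$ and $\eta$.

Since $\bar\eta$ is the inverse of $\omega$ in the circle labelling $x$, this definition is Möbius-invariant and applies to all $x\in M$. The discs through a given point of $Q\setminus\Delta$ form a timelike geodesic, with $\gamma$ corresponding to $(0,\infty)$. The dilation acts by $\delta_\lambda(\omega,\eta)=(\lambda\omega,\lambda\eta)$.

**Lemma.** *Let a vector bundle on the closed unit disc have a smooth $\bar\partial$-operator, a smooth hermitian metric along the boundary, and a unitary frame at $\zeta=1$. Then it has exactly one holomorphic frame $g$ which is smooth up to the boundary, unitary there, and equal to the given frame at $\zeta=1$. This frame depends smoothly on the data, in Hölder norms of every order.*

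*Proof.* Trivialize the bundle holomorphically, so that the metric is a positive matrix loop $H$. Every smooth loop in GL($n,{\bf C}$) is a unitary loop times one which extends holomorphically and invertibly over the disc (ref 13, Theorem 8.1.1). Applied to $H^{1/2}$, this gives $g$. The ratio of two holomorphic frames which are unitary on the boundary is constant, by reflection and Liouville's theorem.

The linearized problem prescribes $\bar\partial f$, the boundary values of $f+f^*$, and $(f-f^*)(1)$. This is Schwarz's problem, which is uniquely solvable in Hölder spaces. So the last statement follows from the implicit function theorem. ∎

*From bundles to solutions.* Let $E$ be a holomorphic bundle on $Q$, or on ${\bf C}\times{\bf CP}^1$, with a smooth hermitian metric along $\Delta$. Let $g$ be the frame given by the lemma on each $D_x$.

The $\ell_j$ annihilate the transition functions of $E$, so the matrices $g^{-1}(\ell_1g)$ and $\zeta g^{-1}(\ell_2g)$ are well defined and holomorphic on the disc. On the boundary, $\ell_1$ and $\ell_2$ are complex conjugate and annihilate the metric, so $g^{-1}(\ell_2g)=-[g^{-1}(\ell_1g)]^*$. Hence $g^{-1}(\ell_1g)$ is linear in $\zeta$, and the operators
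$$L_j=g^{-1}\circ\ell_j\circ g\tag{7}$$
have the form (4), with $A$ anti-hermitian and $\phi$ hermitian. They satisfy (5) because the $\ell_j$ do.

This solution is characterized by the fact that a fixed vector of $E$ at a point of $\Delta$ is parallel for $A-\Phi\,d\theta$ on the corresponding cone. That description does not involve the chart, so a bundle on $Q$ gives a smooth solution on the whole of $M$. If $\det E$ is trivial and the metric has unit determinant, the gauge group reduces to SU($n$).

*From solutions to bundles.* The solutions just obtained have $h=1$, so a general solution cannot come from a bundle which extends across $\Delta$.

Let $(A,\Phi)$ be any smooth solution on $\Omega$. By (5), the system spanned by $L_1$, $\zeta L_2$ and $\partial_{\bar\zeta}$ on $\Omega\times\{|\zeta|\le1\}$ is closed under commutators. It contains
$$Y=L_1+|\zeta|^2L_2+t^{-1}(1-|\zeta|^2)\,\bar\zeta\partial_{\bar\zeta}.$$
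The vector field underlying $Y$ is real, is tangent to $|\zeta|=1$, preserves $\omega$ and $\eta$, and has $t$-component $1+|\zeta|^2$. Its integral curve through $(z,t,\zeta)$ meets $t=1$ at a point $(y,1,\xi)$, where
$$\omega=y+\xi,\qquad\eta=\bar y+1/\xi.$$
Let $g(z,t,\zeta)$ be parallel transport, with respect to $Y$, from the first point to the second. It is smooth and invertible, and it is unitary for $|\zeta|=1$.

Transport along $Y$ preserves the system, since the system is closed under commutators. The members tangent to $t=1$ are spanned by $\partial_{\bar\xi}$ and
$$\partial_{\bar y}-\xi^2\partial_y+\xi^2\partial_\xi+\xi b,\qquad b=\phi+\xi^{-1}A_{\bar y}-\xi A_y .$$
The map $(y,\xi)\mapsto(\omega,\eta)$ identifies ${\bf C}\times\{|\xi|<1\}$ with $({\bf C}\times{\bf CP}^1)\setminus\Delta$, and these two vector fields span $T^{0,1}$. So the trivial bundle becomes a holomorphic bundle $E$ on that space. For $\xi\ne0$ its operator is
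$$\bar\partial_E=\bar\partial+b\,\bar\partial\log\xi,\tag{8}$$
and $g(x,\cdot)$ is a holomorphic frame of $E$ along $D_x$.

For $|\xi|=1$, $b$ is a hermitian function of $(\omega,\theta)$. The two commuting operators of section 2 are carried by $g$ to $\partial_t$ and $-{\rm i}\partial_\theta+b$. So on $|\zeta|=1$ the solution is recovered from
$$L_1=g^{-1}\circ(\ell_1+b/t)\circ g,\qquad L_2=g^{-1}\circ(\ell_2-b/t)\circ g.\tag{9}$$

We shall use three standard facts about sheaves$^{15-17}$.

- The direct image of a coherent analytic sheaf under a proper holomorphic map is coherent.
- A coherent algebraic sheaf on a Zariski-open set has a coherent extension.
- On a smooth surface, the double dual of a coherent sheaf is locally free.

By the last two, an algebraic vector bundle on a Zariski-open subset of a smooth surface extends to a vector bundle on the whole surface.

## 4. Static Solitons.

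Let ${\cal O}$ be the ring of holomorphic germs at $w=0$. A *lattice* is a module $\Lambda=P(w){\cal O}^n$, where $P$ is a matrix of meromorphic germs with $\det P\not\equiv0$. Column operations over ${\cal O}$ make $P$ upper-triangular. Further column operations give it powers of $w$ on the diagonal and Laurent polynomials above.

Put $w=\omega/\eta$. Define a bundle $E_\Lambda$ to be the trivial bundle on $\{\omega\in{\bf C},\ \eta\ne\infty\}$, with the columns of $P(\omega/\eta)$ as a frame near each point $(\omega,\infty)$ with $\omega\ne0$. This bundle is algebraic, so it extends over the missing point $(0,\infty)$, and the extension is unique by Hartogs' theorem.

Give $E_\Lambda$ the standard metric along $\Delta$. These data are invariant under dilations. So (7) gives a static solution which is smooth throughout $\Omega$, and in particular on $\gamma$ and across the horizon.

For $z\neq0$, the function
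$$w(\zeta)=\frac{\zeta(z+t\zeta)}{t+\bar z\zeta}\tag{10}$$
is a local coordinate at $\zeta=0$. The sections of $E_\Lambda$ on $D_x$ are the vector functions, holomorphic for $0<|\zeta|\le1$, whose germ at $0$ lies in $\Lambda(x)=P(w(\zeta)){\cal O}^n$.

If $w^p{\cal O}^n\subset\Lambda\subset w^{-p}{\cal O}^n$, then $g$ and $g^{-1}$ have poles of order at most $p$ at $\zeta=0$. By reflection, $g$ is then a Laurent polynomial of degree at most $p$ in $\zeta^{\pm1}$. Its columns span the $L^2$-orthogonal complement of $\zeta\Lambda(x)$ in $\Lambda(x)$, which is found by finite-dimensional linear algebra. With the normalization $g=1$ at $\zeta=1$, the solution is therefore rational in $z,\bar z,t$.

Adding a constant scalar to $\phi$ preserves (3). Say that $\Lambda$ is *adapted* to $\alpha$ if it is a direct sum of lattices in the eigenspaces of $\alpha$. In that case, take the direct sum of the corresponding solutions and add $\alpha$ to $\phi$. We denote the result by $\Sigma(\alpha,\Lambda)$. It is given by (9) with $b=\alpha$, and its horizon holonomy is ${\rm e}^{-2\pi{\rm i}\alpha}$.

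For $n=1$ every lattice is $w^k{\cal O}$ with $k\in{\bf Z}$. Then $g=\zeta^k$, and we get the vacuum $A=0$, $\phi=k+\alpha$.

To obtain SU(2) examples, fix $c>0$ and an integer $k\ge0$. Take the bundle which is trivial for $\eta\ne\infty$ and has the frame
$$(\eta^{-k-1},\,0),\qquad(-c\,\omega\eta^{-k},\,\eta^{k+1})$$
near $\eta=\infty$. With $q=cz\,t^{-2k-1}$, a holomorphic frame on $D_x$ which is unitary on the boundary is
$$g=\frac1{\sqrt{1+|q|^2}}\begin{pmatrix}\zeta^{k+1}&-q\zeta^k\\ \bar q\zeta^{-k}&\zeta^{-k-1}\end{pmatrix}.$$
From (7) we get
$$\begin{aligned}
\phi&=\frac1{1+|q|^2}\begin{pmatrix}k+1-k|q|^2&tq_z\\ tq_z&-k-1+k|q|^2\end{pmatrix},\\
A_t&=\frac{q_z}{1+|q|^2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
A_z=\frac1{1+|q|^2}\begin{pmatrix}-\frac12\bar qq_z&0\\-\bar q_t&\frac12\bar qq_z\end{pmatrix},
\end{aligned}\tag{11}$$
with $A_{\bar z}=-A_z^*$.

For $k=0$ the bundle is $E_{\Lambda_c}$, where $\Lambda_c$ is generated by $(w,0)$ and $(-c,w^{-1})$. We call this solution the *elementary soliton*. In terms of the static radial coordinate $r=|z|/t$, it has
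$$-{\rm tr}\,\Phi^2=\frac{2(1+c^2)}{(1+c^2r^2)^2}.\tag{12}$$
So it is a lump centred on $\gamma$, whose width $1/c$ stays constant while the universe expands.

For $k\ge1$ the lump collapses. Off $\gamma$ it tends to a vacuum, while on $\gamma$ we have
$$-{\rm tr}\,\Phi^2=2(k+1)^2+2c^2{\rm e}^{4k\tau}.\tag{13}$$

## 5. The Late-Time Limit of an Arbitrary Solution.

By integrating along parallel null lines, any field on $\Omega$ can be put in a gauge where $A_t=A_z+A_{\bar z}$. The transport $g$ of section 3 then equals $1$ at $\zeta=1$.

Let $d\in(0,1]$ be the least positive number of the form $\alpha_i-\alpha_j+l$ with $l\in{\bf Z}$. All $O$-estimates in $\lambda$ are meant to hold with every derivative, uniformly on compact sets.

**Theorem 1.** *Let $(A,\Phi)$ be a smooth* U($n$) *solution on $\Omega$, in a gauge with $A_t=A_z+A_{\bar z}$, and with horizon holonomy ${\rm e}^{-2\pi{\rm i}\alpha}$. Then there is a lattice $\Lambda$ adapted to $\alpha$ such that, for every $\kappa\in(0,d)$,*
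$$\delta_\lambda^*(A,\Phi)=\Sigma(\alpha,\Lambda)+O(\lambda^\kappa)\quad\text{on }\Omega\setminus\gamma,\quad\text{as }\lambda\to0.$$

In particular, this applies to every smooth solution on $M$ and every timelike geodesic. By time reversal it applies in the past as well.

As $\lambda\to0$, the disc $\delta_\lambda D_x$ degenerates onto the line $\omega=0$. The proof describes $E$ near that line, in four steps. We make a constant change of gauge so that $\alpha$ is diagonal.

*(i) The bundle near the real point.* Write $\eta-\bar\omega=\rho\,{\rm e}^{-{\rm i}\theta}$. Since $\eta-\bar\omega=\xi^{-1}-\bar\xi$, we have
$$\log\xi={\rm i}\theta-\sinh^{-1}(\rho/2).$$
So $b$ is a smooth function of $(\omega,\rho,\theta)$, up to and including $\rho=0$.

Let $\psi(\theta)$ solve $(-{\rm i}\partial_\theta+b)\psi=0$ at $\omega=\rho=0$, with $\psi(0)=1$. Then $\psi(2\pi)=h$, so $v=\psi\,{\rm e}^{{\rm i}\alpha\theta}$ is a unitary loop. It satisfies $v(0)=1$ and, at $\omega=\rho=0$,
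$$v^{-1}\circ(-{\rm i}\partial_\theta+b)\circ v=-{\rm i}\partial_\theta+\alpha.$$
From now on we use $v(\theta)$ as the frame of $E$ wherever $\eta\neq\infty$. Dilation fixes $\theta$ and multiplies $\omega$ and $\rho$ by $\lambda$. So (8) gives
$$\delta_\lambda^*\bar\partial_E=\bar\partial+{\rm i}\alpha\,\bar\partial\theta+O(\lambda)\,\bar\partial\theta+O(\lambda)\,\bar\partial\rho,\tag{14}$$
where the estimates hold in the coordinates $(\omega,\rho,\theta)$ up to $\rho=0$.

*(ii) A holomorphic frame on a cone.* Consider the region $|w|\le\frac12$, $\eta\ne0,\infty$, where $w=\omega/\eta$. Here $\theta=-\arg\eta-\chi$, where $\chi=\arg(1-\bar\omega/\eta)$ is single-valued and dilation-invariant. The model operator $\bar\partial+{\rm i}\alpha\,\bar\partial\theta$ has the holomorphic frame
$$m={\rm e}^{{\rm i}\alpha\chi}|\eta|^{-\alpha}.$$
We claim that $E$ has a holomorphic frame $Gm$ on a region $|w|<\frac14$, $0<|\eta|<\eta_0$, with
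$$\delta_\lambda^*G=1+O(\lambda^\kappa).\tag{15}$$

Put $\log\eta=s+{\rm i}\vartheta$. After conjugation by ${\rm e}^{{\rm i}\alpha\chi}$, the operator $\bar\partial_E$ becomes the commuting pair
$$\partial_{\bar w}+R_1,\qquad\partial_s+{\rm i}\partial_\vartheta+\alpha+R_2.$$
By (14), $R_1$, $R_2$ and all their derivatives in $(w,s,\vartheta)$ are $O({\rm e}^s)$ as $s\to-\infty$.

Cut $R_1$ off outside $|w|\le\frac13$, and let $C$ be the Cauchy transform in $w$. For $s$ sufficiently negative, $G_1=1-C(R_1G_1)$ can be solved by iteration, and $G_1=1+O({\rm e}^s)$ with all derivatives. Conjugation by $G_1$ removes $R_1$ on $|w|<\frac13$. The new $R_2$ obeys the same bounds, and it is holomorphic in $w$ because the two operators commute.

To remove $R_2$ we need $G_2=1+f$, where
$$(\partial_s+{\rm i}\partial_\vartheta+{\rm ad}\,\alpha)f=-R_2(1+f).$$
Cut $R_2$ off smoothly, so that it is unchanged for $s\le s_0$ and vanishes for $s\ge s_0+1$. We work in the weighted Sobolev spaces ${\rm e}^{\kappa s}H^p$ of the cylinder. On these, the operator on the left has the Fourier multipliers
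$${\rm i}\nu+\kappa-l+\alpha_i-\alpha_j,\qquad \nu\in{\bf R},\ l\in{\bf Z}.$$
Their real parts are bounded away from zero, since $0<\kappa<d$. So the operator has a bounded inverse, which gains one derivative.

Since $\kappa<1$, the function $R_2$ lies in all of these spaces. As a multiplication operator it is small when $s_0$ is sufficiently negative. The Neumann series for $f$ therefore converges in ${\rm e}^{\kappa s}L^2$, uniformly in $w$, and its sum is holomorphic in $w$. The equation then puts $f$ in every ${\rm e}^{\kappa s}H^p$. Sobolev embedding and Cauchy's estimates give $f=O({\rm e}^{\kappa s})$ with all derivatives, for $|w|<\frac14$. So $G={\rm e}^{{\rm i}\alpha\chi}G_1G_2{\rm e}^{-{\rm i}\alpha\chi}$ satisfies (15).

*(iii) The lattice.* Let $B$ be the bidisc $|\omega|,|w|<\frac14$. Its blow-up at the origin is
$$\widetilde B=\{(\omega,w,\eta)\in B\times{\bf CP}^1:\ \omega=w\eta\}.$$
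The part of $\widetilde B$ where $\eta\ne0$ is an open subset of $Q\setminus\Delta$, on which $E$ is defined. The line $\omega=0$ of $Q$ has become the exceptional curve. Extend $E$ over $\eta=0$ by declaring $Gm$ to be a frame there.

The direct image ${\cal F}$ of this bundle on $B$ is coherent, and ${\cal F}^{**}$ is locally free. So ${\cal F}^{**}$ has a basis $S$ on a smaller bidisc $B'=\{|\omega|,|w|<a\}$. This basis is a holomorphic frame of $E$ off the exceptional curve. The quotient ${\cal F}^{**}/{\cal F}$ is supported at the origin, and so is annihilated by a power of $w$. Hence, for small $\eta$,
$$S=Gm\,\sigma(w,\eta),$$
where $\sigma$ is holomorphic and invertible for $0<|w|<a$, including at $\eta=0$, and has at worst a pole along $w=0$.

Multiply $S$ on the right by a matrix in ${\rm GL}(n,{\cal O})$, decreasing $a$ if necessary, so as to make $\sigma(w,0)$ upper-triangular. Let $P(w)$ be the block-diagonal part of $\sigma(w,0)$ with respect to the eigenspaces of $\alpha$. Then $\det P=\det\sigma(w,0)$, and $\Lambda=P{\cal O}^n$ is a lattice adapted to $\alpha$.

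The $(i,j)$ entry of $\lambda^{-\alpha}\sigma(w,\lambda\eta)\lambda^\alpha$ is
$$\lambda^{\alpha_j-\alpha_i}\big(\sigma_{ij}(w,0)+O(\lambda)\big).$$
If $\alpha_j>\alpha_i$, this is $O(\lambda^d)$. If $\alpha_j<\alpha_i$, then $\sigma_{ij}(w,0)=0$, so the entry is $O(\lambda^{1+\alpha_j-\alpha_i})$, which is again $O(\lambda^d)$. Since $\delta_\lambda^*m=m\lambda^{-\alpha}$, we conclude from (15) that
$$(\delta_\lambda^*S)\,\lambda^\alpha=m\,P(w)+O(\lambda^\kappa)\tag{16}$$
on the region $0<|w|<a$, $\eta\neq0,\infty$.

*(iv) Convergence on the discs.* Let $x$ range over a compact subset of $\Omega\setminus\gamma$. Choose $\epsilon>0$ so that $\omega\neq0$ and $|w|<a$ on the part $|\zeta|\le2\epsilon$ of each $D_x$. This is possible by (10), and it is the only place where $z\ne0$ is needed.

For small $\lambda$, we describe $\delta_\lambda^*E$ on $D_x$ by two frames.

- On $|\zeta|\le2\epsilon$, use the holomorphic frame $(\delta_\lambda^*S)\lambda^\alpha$. It is defined there because $\delta_\lambda$ maps this set into $B'\cap\{\omega\ne0\}$.
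- On $\epsilon\le|\zeta|\le1$, use $v$, which is unitary on the boundary. Here $\theta=\arg\zeta$ and $\rho=t(|\zeta|^{-1}-|\zeta|)$ are smooth. So by (14) the operator is $\bar\partial+{\rm i}\alpha\,\bar\partial\theta+O(\lambda)$, up to the boundary.

The transition function between the two frames is (16). Its error term can be absorbed into a smooth change of frame by means of a cut-off function. We then have a fixed smooth bundle with a fixed boundary metric, whose $\bar\partial$-operator differs from a limiting one by $O(\lambda^\kappa)$. By the lemma, the boundary values
$$g_\lambda=v^{-1}g(\lambda z,\lambda t,\zeta)$$
are within $O(\lambda^\kappa)$ of those of the normalized frame of the limiting bundle.

It remains to identify that frame. On the annulus, the solutions of $(\bar\partial+{\rm i}\alpha\,\bar\partial\theta)u=0$ are $u=|\zeta|^\alpha f(\zeta)$ with $f$ holomorphic. On the overlap, (6) gives $\chi=-\arg(t+\bar z\zeta)$, and so
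$$m=|\zeta|^\alpha(t+\bar z\zeta)^{-\alpha}.$$
The second factor is holomorphic and invertible for $|\zeta|\le2\epsilon$, and it commutes with $P$. So $u$ extends to a section of the limiting bundle exactly when $f$ extends to the punctured disc with germ in $\Lambda(x)$. On the boundary, $u=f$. The limit of $g_\lambda$ is therefore the loop which defines $\Sigma(\alpha,\Lambda)$.

Finally, $\delta_\lambda^*(A,\Phi)$ is given by (9), with $g$ replaced by $g_\lambda$ and $b$ replaced by
$$v^{-1}b(\lambda\omega,\theta)v-{\rm i}v^{-1}\partial_\theta v=\alpha+O(\lambda).$$
This proves the theorem. ∎

The examples (11) show the limits of the statement. By (13), the geodesic itself has to be excluded.

The exponent cannot in general exceed $d$ either. To see this, note that at a given point the equations for (11) are polynomial in $k$ when $q_z$ is held fixed. So (11) is a solution for all real $k$, and it satisfies (9) with $b={\rm diag}(k,-k)$ and with the factor $\zeta^b$ removed from $g$. For $0<k\le\frac14$ we have $d=2k$. The off-diagonal entry of $tD_t\phi$ is
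$$2(2k+1)\,tq_z\,\frac{|q|^2-1}{(1+|q|^2)^2},$$
which off $\gamma$ decays exactly like $\lambda^{2k}$.

## 6. Classification and Generic Behaviour.

A static solution is its own limit, so Theorem 1 classifies the solitons.

**Corollary 1.** *Every static solution which is smooth on $\Omega$ is gauge-equivalent to some $\Sigma(\alpha,\Lambda)$. The pair $(\alpha,\Lambda)$ is unique up to a constant unitary matrix.*

*Proof.* Let $u_\lambda$ be a gauge transformation from $(A,\Phi)$ to $\delta_\lambda^*(A,\Phi)$. It is unitary and satisfies $du_\lambda=u_\lambda\,\delta_\lambda^*A-Au_\lambda$. By Theorem 1, a subsequence converges on $\Omega\setminus\gamma$ to an equivalence $u$ with $\Sigma(\alpha,\Lambda)$. Both connections are smooth on $\Omega$, so $du$ is locally bounded and $u$ extends continuously over $\gamma$. The same equation then makes $u$ smooth.

For uniqueness, suppose that $\Sigma(\alpha,\Lambda)$ and $\Sigma(\alpha',\Lambda')$ are equivalent. Absorb the gauge transformation into the loop $g'$, and now put $u=g'g^{-1}$. By (9), $u$ depends only on $(\omega,\theta)$, and
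$$-{\rm i}\partial_\theta u=u\alpha-\alpha'u.$$
The linear map on the right has eigenvalues in $(-1,1)$. Periodicity therefore forces $u=u(\omega)$ and $u\alpha=\alpha'u$.

For $z\ne0$, $u(z+t\zeta)$ is a Laurent polynomial in $\zeta$ of degree less than some fixed $p$. Letting $t\to0$ in its $\pm p$-th Fourier coefficients gives $\partial_\omega^pu=\partial_{\bar\omega}^pu=0$. So $u$ is a polynomial, and being unitary it is constant. Then $g'=ug$ gives $\Lambda'=u\Lambda$. ∎

**Corollary 2.** *If the horizon holonomy $h$ has distinct eigenvalues, then the limit in Theorem 1 is a vacuum, and its Higgs field satisfies $\exp(2\pi\Phi)=h$. For Cauchy data in an open dense set, this is the case for every timelike geodesic, in both time directions.*

*Proof.* If the eigenspaces are one-dimensional, then the limit is a sum of the rank-one solutions of section 4. So it has $A=0$ and $\phi={\rm diag}(\alpha_j+k_j)$ with $k_j\in{\bf Z}$.

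The Cauchy data are a connection and a Higgs field on the sphere $T=0$, subject to no constraint. Every horizon meets this sphere in a great circle. By flatness, its holonomy is that of $A-\Phi\,d\theta$ around the circle. The oriented great circles form a compact two-dimensional family, so the condition that all these holonomies have distinct eigenvalues is open.

For density, recall that the unitary matrices with a repeated eigenvalue form a finite union of submanifolds of codimension at least three. Varying $\Phi$ near one point of a circle moves its holonomy in every direction. By compactness, a finite-dimensional space of variations does this for all the circles at once. Choose base points on the circles locally and apply Sard's theorem. It follows that for almost every small variation, the two-parameter family of holonomies misses those submanifolds. ∎

The same argument works within SU($n$). For SU(2), a soliton can persist along $\gamma$ only if $h=\pm1$. Thus solitons are unstable: a solution whose data lie in this open dense set has none.

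## 7. Multi-Solitons on $M$.

The solutions of section 4 were defined only on $\Omega$, but their bundles are algebraic and so extend to $Q$. If the determinant is trivial on ${\bf C}\times{\bf CP}^1$, then twisting and elementary modifications along $\omega=\infty$ make it trivial on $Q$.

Choose a smooth metric along $\Delta$ which is standard for $|\omega|\le R$. The resulting solution is smooth on $M$, and it agrees with the original one for $|z|+t<R$. Taking direct sums and adding constants to $\phi$, we see that *every $\Sigma(\alpha,\Lambda)$ occurs as the limit of a global smooth solution*. Likewise, the exponential growth (13) occurs for global smooth SU(2) solutions, for every integer $k\geq1$.

We can also control the past and the future together.

**Theorem 2.** *Let $\gamma_1,\dots,\gamma_N$ be timelike geodesics in $M$, no two of which share a past or a future end-point. Then there is a family of smooth* SU(2) *solutions on $M$, depending on $\varepsilon>0$, with the following properties.*

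*(a) Along each $\gamma_j$, in each time direction, the solution converges to an elementary soliton, up to gauge and the sign of $\Phi$. The error is $O({\rm e}^{-|\tau|})$ on compact subsets of the corresponding chart, which may meet $\gamma_j$. The width of the soliton is proportional to $\varepsilon^2$.*

*(b) At all other points of past and future infinity, $\Phi$ and $D\Phi$ tend to zero, locally uniformly.*

*(c) On compact subsets of $M$ disjoint from the geodesics, $\Phi$ and $D\Phi$ are $O(\varepsilon^2)$ as $\varepsilon\to0$.*

*Proof.* The geodesics form a finite set $Z=\{(\omega_j,\eta_j)\}\subset Q\setminus\Delta$, with the $\omega_j$ distinct and the $\eta_j$ distinct. We use Serre's construction$^{15}$, with $I_Z$ the ideal sheaf of $Z$.

On a smooth surface with $H^1({\cal O})=H^2({\cal O})=0$, where ${\cal O}$ now denotes the structure sheaf, the extensions
$$0\to{\cal O}\to E\to I_Z\to0\tag{17}$$
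are classified by one complex number at each point of $Z$. The sheaf $E$ is locally free exactly when all these numbers are non-zero. This applies to $Q$, and also to $U\times{\bf CP}^1$ for any disc $U$.

Choose a locally free extension on $Q$. It has trivial determinant. Let $e_2$ be the image of $1\in{\cal O}$, and let $e_1$ be a smooth lift of $1\in I_Z$ over $Q\setminus Z$. Declare $(\varepsilon e_1,\varepsilon^{-1}e_2)$ to be orthonormal along $\Delta$. By section 3, these data give a smooth SU(2) solution on $M$.

In this frame, $\bar\partial_E=\bar\partial+O(\varepsilon^2)$ away from $Z$. The disc $D_x$ meets $Z$ only if $x$ lies on some $\gamma_j$. So (c) follows from the lemma.

Next, let $U$ be a small disc containing no $\omega_j$. Over $U\times{\bf CP}^1$ the sequence (17) splits, so $E$ is trivial there, with some smooth metric $H(\omega)$. Under dilation about any $\omega_0\in U$, the metric becomes $H(\omega_0)+O(\lambda)$. A constant metric gives the zero field, so the lemma gives (b) at future infinity.

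Now choose coordinates in which $\gamma_j$ is $\gamma$, so that $(\omega_j,\eta_j)=(0,\infty)$. Let $U$ be a disc about $0$ containing no other $\omega_i$. In the bundle $E_{\Lambda_1}$, the section $(0,1)$ is
$$\omega\,(\eta^{-1},0)+\eta^{-1}(-\omega,\eta).$$
It vanishes only at $(0,\infty)$, and does so transversally. So $E_{\Lambda_1}$ is also a locally free extension of the form (17). The extension group over $U\times{\bf CP}^1$ is one-dimensional, and hence $E\cong E_{\Lambda_1}$ there.

The bundle $E_{\Lambda_1}$ is dilation-invariant, and in its standard frame the dilated metric is $H(0)+O(\lambda)$. By the lemma, the dilated solution converges on all of $\Omega$, with error $O(\lambda)$, to the solution determined by $E_{\Lambda_1}$ and the constant metric $H(0)$.

Write $H(0)=K^*K$, where $K$ is lower-triangular with positive diagonal. The limit then has the standard metric and the lattice $K\Lambda_1$. Now $\Lambda_c$ consists of the pairs $(f_1,f_2)$ for which $f_1$ and $wf_2$ are holomorphic and
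$$f_1(0)=-c\,{\rm Res}\,f_2.$$
So $K\Lambda_1=\Lambda_c$ with $c=K_{11}/K_{22}$. Here $K_{22}$ is proportional to the norm $\varepsilon$ of $e_2$, and $K_{11}$ is proportional to the norm $\varepsilon^{-1}$ of $e_1$. Thus the width $1/c$ is proportional to $\varepsilon^2$, which proves (a) in the future.

The involution $(\omega,\eta)\mapsto(\eta,\omega)$ preserves $\Delta$ and permutes the discs. It induces a time-reversing isometry of $M$, which is compatible with the construction of section 3 up to the sign of $\Phi$. Applying the same argument to the points $\eta_j$ gives (a) and (b) in the past. ∎

## 8. Concluding Remarks.

The question raised in ref 8 has an affirmative answer: the de Sitter system has localized solitons, and they can be placed on arbitrary timelike geodesics. Apart from vacua, the static solitons of section 4 are the only late-time states that an observer can see away from his or her own world-line. Their existence depends on a degeneracy of the horizon holonomy, which is a conserved quantity.

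Two matters are not settled here. Theorem 1 does not describe collapse onto $\gamma$, and it is natural to ask whether the rescaled lumps are always flat-space solitons. The theorem also treats each point of future infinity separately. For the solutions of Theorem 2 only finitely many of these points carry a soliton, but we have not shown this for a general smooth solution.

## References.

1. R. S. Ward, J. Math. Phys. **29**, 386 (1988).
2. R. S. Ward, Commun. Math. Phys. **128**, 319 (1990).
3. B. Dai and C.-L. Terng, J. Differential Geom. **75**, 57 (2007).
4. B. Dai, C.-L. Terng and K. Uhlenbeck, *On the space-time monopole equation*, arXiv:math/0602607.
5. R. S. Ward, Asian J. Math. **3**, 325 (1999).
6. Z. Zhou, *Solutions of the Yang-Mills-Higgs equations in 2+1 dimensional anti-de Sitter space-time*, arXiv:nlin/0011020.
7. T. Ioannidou, *Bogomolny Yang-Mills-Higgs solutions in (2+1) anti-de Sitter space*, arXiv:hep-th/0206215.
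8. V. Kotecha and R. S. Ward, J. Math. Phys. **42**, 1018 (2001).
9. L. J. Mason, *Global anti-self-dual Yang-Mills fields in split signature and their scattering*, arXiv:math-ph/0505039.
10. F. Nakata, *Wave equations and the LeBrun-Mason correspondence*, arXiv:0907.0928.
11. C. LeBrun and L. J. Mason, *The Einstein-Weyl equations, scattering maps, and holomorphic disks*, arXiv:0806.3761.
12. J. Bohr and G. P. Paternain, *The transport Oka-Grauert principle for simple surfaces*, arXiv:2108.05125.
13. A. Pressley and G. Segal, *Loop Groups* (Oxford University Press, 1986).
14. X. Chen and S. Sun, *Algebraic tangent cones of reflexive sheaves*, arXiv:1808.02172.
15. C. Okonek, M. Schneider and H. Spindler, *Vector Bundles on Complex Projective Spaces* (Birkhäuser, 1980).
16. H. Grauert and R. Remmert, *Coherent Analytic Sheaves* (Springer, 1984).
17. R. Hartshorne, *Algebraic Geometry* (Springer, 1977).
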